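\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\title{Elliptic Laurent Biorthogonal Polynomials\\ and Their Dense Point Measure\\ from a Single Contour Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using one contour integral, we prove the theorem of Tsujimoto and Zhedanov on Laurent biorthogonal polynomials of type ${}_3E_2$ with a dense point spectrum. We write down a product of sigma functions whose residues are the coefficients of the polynomial and whose zeros are the orthogonality conditions. Its Fourier series gives the measure. Neither the Frobenius determinant nor an addition or interpolation formula is needed. The recurrence coefficients, the elliptic solution of the $QD$-algorithm and the positivity criterion are short consequences.
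\end{abstract}

\section{Introduction}

In this paper we give a short proof of the main result of Tsujimoto and Zhedanov \cite[Propositions~1 and~2]{TZ}. They take as moments the values of an elliptic function of the second kind along an arithmetic progression. They show that the resulting Laurent biorthogonal polynomials $P_n(z)$ are elliptic hypergeometric series ${}_3E_2$ with explicit norms, and that they are biorthogonal with respect to an explicit dense point measure on a circle. Two special cases, the cn- and dn-polynomials, had been obtained by Zhedanov from the addition formulas for the Jacobi functions \cite{Zh09}.

The proof in \cite{TZ} has two independent stages. The polynomials are found by applying the Frobenius determinant formula \cite{Fr} to minors of the moment matrix. The measure is then found by contour integration. The first stage can now be based on the short evaluation of the determinant by Feh\'er, Klim\v c\'\i k and Ruijsenaars \cite{FKR}. It can also be based on Hermite's partial fraction expansion of functions of the second kind (see, e.g., \cite[Section~1.6]{Ro} and \cite{Liu}), which Prokofev and Zabrodin use to multiply and invert elliptic Cauchy matrices \cite{PZ}. Either way, one proves an identity for the polynomials and then computes the measure separately.

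We show that the first stage can be dropped. The lowest case of the biorthogonality relation is Kronecker's Fourier expansion (see, e.g., \cite{We}), so every proof of the theorem must establish or quote this expansion. Its classical derivation, used in \cite[Section~7]{TZ}, integrates a function with one pole around a period parallelogram. The same integral, taken for a suitable function with $n+1$ poles, gives the polynomials, the norms and the measure together. Describing one function both by its zeros and by its residues is also a classical idea, the one behind \cite{Ro,Liu,PZ}. Our contribution is the choice of the function and the observation that nothing else is required.

The proof occupies Sections~3--5. In Sections~6 and~7 we deduce the recurrence coefficients, the solution of the $QD$-algorithm and the positivity criterion \cite[Proposition~3]{TZ}. No result of \cite{TZ} is assumed.

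\section{Laurent biorthogonal polynomials and Toeplitz determinants}

We fix the standard notation (see, e.g., \cite{HR}). A sequence of moments $c_k$, $k\in\ZZ$, defines a linear functional on Laurent polynomials by $\LL\{z^k\}=c_k$. Put $\Delta_0=1$ and $\Delta_n=\det(c_{k-j})_{j,k=0}^{n-1}$. If $\Delta_n\ne0$, there is exactly one monic polynomial $P_n$ of degree $n$ such that
\begin{equation}\label{orth}
\LL\{P_n(z)z^{-j}\}=h_n\delta_{jn},\qquad 0\le j\le n,
\end{equation}
for some number $h_n$. This is the Laurent biorthogonal polynomial; Cramer's rule turns \eqref{orth} into the determinantal definition used in \cite{TZ}. Its partner $Q_n$ is the Laurent biorthogonal polynomial of the moments $c_{-k}$, which have the same determinants $\Delta_n$. Expanding in monomials the factor of smaller degree (the factor $Q_m$ if $m=n$), we get
\begin{equation}\label{biorth}
\LL\{P_n(z)Q_m(1/z)\}=h_n\delta_{nm}.
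\end{equation}

Conversely, suppose that monic solutions $P_0,\dots,P_{n-1}$ of \eqref{orth} have been found by any means. Multiplying the matrix $(c_{k-j})$ by the unitriangular matrix of their coefficients gives the triangular matrix $(\LL\{P_k(z)z^{-j}\})$. Hence
\begin{equation}\label{prodh}
\Delta_n=h_0h_1\cdots h_{n-1}.
\end{equation}

\section{Elliptic hypergeometric polynomials\\ from the residues of a sigma product}

Let $\Lambda=2\omega_1\ZZ+2\omega_3\ZZ$, where $\omega_1>0$ and $\im\omega_3>0$. The lattice need not be rectangular. We use only the following facts about the Weierstrass function $\sigma$ \cite{Akh}. It is entire and odd, its zeros are simple and form the set $\Lambda$, and $\sigma'(0)=1$. Moreover, there are constants $\eta_1,\eta_3$ such that
\begin{equation}\label{sigma}
\sigma(u+2\omega_r)=-e^{2\eta_r(u+\omega_r)}\sigma(u)\quad(r=1,3),
\qquad \eta_1\omega_3-\eta_3\omega_1=\frac{\pi i}{2}.
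\end{equation}

Let $w$ be real with $w/\omega_1$ irrational. The moments of \cite{TZ} are
\begin{equation}\label{mom}
c_k=F_0(\alpha+kw),\qquad
F_0(u)=e^{\gamma u}\frac{\sigma(u+\beta)}{\sigma(u)\sigma(\beta)}.
\end{equation}
Here $\alpha,\beta,\gamma$ are any complex numbers for which the denominators do not vanish, that is, $\alpha\notin\Lambda+w\ZZ$ and $\beta\notin\Lambda$. These assumptions hold throughout. We write
\[
\ha=\frac{\alpha}{w},\qquad \hb=\frac{\beta}{w},\qquad
[x]=\frac{\sigma(wx)}{\sigma(w)},\qquad [x]_k=[x][x+1]\cdots[x+k-1].
\]

Conditions \eqref{orth} ask for a linear combination of $F_0(u),\dots,F_0(u+nw)$ that vanishes at $\alpha,\alpha-w,\dots,\alpha-(n-1)w$. This suggests writing down a product with the same poles, the same multipliers and the required zeros. For $n\ge0$ with $\beta+n\alpha\notin\Lambda$, define
\begin{equation}\label{Fn}
F_n(u)=\frac{[1]_n}{[\ha+1]_n}\,e^{\gamma(u+nw)}\,
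\frac{\sigma(u+nw+\beta+n\alpha)}{\sigma(\beta+n\alpha)}\,
\frac{\prod_{j=0}^{n-1}\sigma(u-\alpha+jw)}{\prod_{k=0}^{n}\sigma(u+kw)}.
\end{equation}
For $n=0$ this agrees with \eqref{mom}. Three properties can be read from \eqref{Fn}.

\medskip\noindent\emph{Multipliers.}
The variable $u$ occurs in $n+1$ sigma factors of the numerator and $n+1$ of the denominator. The sum of the shifts of $u$ in the numerator exceeds that in the denominator by $\beta$. By \eqref{sigma},
\begin{equation}\label{mult}
F_n(u+2\omega_r)=e^{2\gamma\omega_r+2\beta\eta_r}F_n(u),\qquad r=1,3.
\end{equation}

\medskip\noindent\emph{Values.}
Substituting $u=\alpha-jw$ and using that $\sigma$ is odd, we find
\begin{equation}\label{values}
F_n(\alpha-jw)=h_n\delta_{jn},\qquad 0\le j\le n,
\end{equation}
where from now on
\begin{equation}\label{hn}
h_n=\frac{e^{\gamma\alpha}}{\sigma(\alpha)}\,
\frac{\sigma(\beta+(n+1)\alpha)}{\sigma(\beta+n\alpha)}\,
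\frac{[1]_n^2}{[1+\ha]_n[1-\ha]_n}.
\end{equation}

\medskip\noindent\emph{Residues.}
The points $-kw$, $0\le k\le n$, are distinct modulo $\Lambda$. So $F_n$ has at most simple poles at these points and their translates, and no others. Its residue at $-kw$ is
\[
p_{nk}=\frac{[1]_n}{[\ha+1]_n}\,e^{\gamma w(n-k)}\,
\frac{[\hb+n\ha+n-k]}{[\hb+n\ha]}\,
\frac{[-\ha-k]_n}{[-k]_k[1]_{n-k}}.
\]
Since $[-\ha-k]_n=(-1)^k[\ha+1]_k[-\ha]_{n-k}$ and $[-k]_k=(-1)^k[1]_k$, this is
\begin{equation}\label{pnk}
p_{nk}=e^{\gamma w(n-k)}\,\frac{[1]_n}{[1]_k[1]_{n-k}}\,
\frac{[\ha+1]_k[-\ha]_{n-k}}{[\ha+1]_n}\,
\frac{[\hb+n\ha+n-k]}{[\hb+n\ha]}.
\end{equation}

In particular $p_{nn}=1$. We now \emph{define} the monic polynomial
\begin{equation}\label{Pn}
P_n(z)=\sum_{k=0}^n p_{nk}z^k=\sum_{k=0}^n z^k\Res_{u=-kw}F_n(u).
\end{equation}
That it satisfies \eqref{orth} will be shown in Section~5. To put it in hypergeometric form, set $y=\hb+n(\ha+1)$. The oddness of $[x]$ gives
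\[
\frac{[-\ha]_{n-k}}{[1]_{n-k}}=\frac{[-\ha]_n}{[1]_n}\,\frac{[-n]_k}{[\ha+1-n]_k},
\qquad [y-k]=[y]\,\frac{[1-y]_k}{[-y]_k}.
\]
Therefore
\begin{align}
P_n(z)&=B_n\sum_{k=0}^n
\frac{[-n]_k[\ha+1]_k[1-y]_k}{[1]_k[\ha+1-n]_k[-y]_k}\,\bigl(ze^{-\gamma w}\bigr)^k\notag\\
&=B_n\;{}_3E_2\!\left(\begin{matrix}-n,\ \ha+1,\ 1-\hb-n(\ha+1)\\
\ha+1-n,\ -\hb-n(\ha+1)\end{matrix};\,ze^{-\gamma w}\right),\label{E32}
\end{align}
where
\begin{equation}\label{Bn}
B_n=P_n(0)=e^{\gamma wn}\,\frac{[-\ha]_n}{[\ha+1]_n}\,\frac{[\hb+n(\ha+1)]}{[\hb+n\ha]}.
\end{equation}

\noindent\textbf{Remark.}
The definition of ${}_3E_2$ in \cite{TZ} contains a further exponential factor. It equals $1$ here, because the sum of the upper parameters exceeds the sum of the lower ones by $1$. If some $[-y]_k$ vanishes, \eqref{E32} is to be read after cancellation, that is, as \eqref{pnk}.

\section{Fourier series of the sigma product}

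Since $w$ is real, the poles of $F_n$ lie on the lines $\mathbb R+2\omega_3\ZZ$. Thus $F_n$ is holomorphic in the strip
\[
S=\{u:\ -2\im\omega_3<\im u<0\}.
\]
For $s\in\ZZ$ put
\begin{equation}\label{lambda}
\lambda_s=\gamma+\frac{\beta\eta_1+\pi is}{\omega_1},\qquad
z_s=e^{\lambda_sw},\qquad
\rho_s=e^{-\pi i(\beta+2s\omega_3)/\omega_1}.
\end{equation}
These numbers do not depend on $n$, and $\rho_s\ne1$ because $\beta\notin\Lambda$. By \eqref{mult} and the last relation in \eqref{sigma}, the function $G_s(u)=e^{-\lambda_su}F_n(u)$ satisfies
\[
G_s(u+2\omega_1)=G_s(u),\qquad G_s(u+2\omega_3)=\rho_sG_s(u).
\]
In particular $G_0$ is periodic and holomorphic in $S$, so it has an absolutely convergent Fourier series there. In terms of $F_n$ this reads
\[
F_n(u)=\sum_{s\in\ZZ}f_se^{\lambda_su},\qquad
f_s=\frac1{2\omega_1}\int_v^{v+2\omega_1}G_s(t)\,dt,\qquad u,v\in S.
\]

Integrate $G_s$ around the parallelogram with vertices $v$, $v+2\omega_1$, $v+2\omega_1+2\omega_3$, $v+2\omega_3$, choosing $v\in S$ so that the contour avoids the points $-kw+\Lambda$, $0\le k\le n$. The lateral sides cancel. The horizontal sides contribute $2\omega_1(1-\rho_s)f_s$.

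The only line of poles that meets the parallelogram is the real axis, and it does so in a segment of length $2\omega_1$. Hence, for each $k=0,\dots,n$, the contour encloses exactly one point of $-kw+2\omega_1\ZZ$. By periodicity the residue of $G_s$ there is $e^{\lambda_skw}p_{nk}=p_{nk}z_s^k$. The residue theorem gives
\[
2\omega_1(1-\rho_s)f_s=2\pi i\sum_{k=0}^np_{nk}z_s^k=2\pi i\,P_n(z_s).
\]
We have proved

\begin{proposition}\label{P1}
If $\beta+n\alpha\notin\Lambda$, then for all $u\in S$
\begin{equation}\label{key}
F_n(u)=\frac{\pi i}{\omega_1}\sum_{s\in\ZZ}\frac{e^{\lambda_su}}{1-\rho_s}\,P_n(z_s),
\end{equation}
and the series converges absolutely.
\end{proposition}

The case $n=0$ is Kronecker's expansion.

\section{Biorthogonality relation and the dense point measure}

Replacing $u$ by $u+kw$ preserves $S$ and multiplies $e^{\lambda_su}$ by $z_s^k$. So \eqref{key} and its case $n=0$ give
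\[
F_n(u)=\sum_{k=0}^np_{nk}F_0(u+kw)
\]
in $S$, and hence everywhere, both sides being meromorphic. Put $u=\alpha-jw$. By \eqref{mom} and \eqref{values},
\[
\LL\{P_n(z)z^{-j}\}=\sum_{k=0}^np_{nk}c_{k-j}=F_n(\alpha-jw)=h_n\delta_{jn},\qquad 0\le j\le n.
\]
This is \eqref{orth}.

It remains to see that the condition $\beta+n\alpha\notin\Lambda$ excludes nothing. If $\beta+k\alpha\notin\Lambda$ for $0\le k<n$, then \eqref{prodh} applies, and by \eqref{hn} the product telescopes to
\[
\Delta_n=\frac{\sigma(\beta+n\alpha)}{\sigma(\beta)}\,
\frac{e^{n\gamma\alpha}}{\sigma(\alpha)^n}
\prod_{k=0}^{n-1}\frac{[1]_k^2}{[1+\ha]_k[1-\ha]_k}.
\]
By continuity this holds for all $\beta\notin\Lambda$. The only factor that can vanish is $\sigma(\beta+n\alpha)$.

Finally, the substitution $(\alpha,\beta,\gamma)\to(-\alpha,-\beta,-\gamma)$ preserves our assumptions and sends $c_k$ to $-c_{-k}$. A common factor of the moments does not affect the polynomials, so it sends $P_n$ to $Q_n$. We thus arrive at the first half of the Tsujimoto--Zhedanov theorem.

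\begin{proposition}\label{P2}
For the moments \eqref{mom}, one has $\Delta_n\ne0$ if and only if $\beta+n\alpha\notin\Lambda$. In this case the Laurent biorthogonal polynomial of degree $n$ is the elliptic hypergeometric polynomial \eqref{E32}, \eqref{Bn}, and its norm $h_n$ is \eqref{hn}. The partner $Q_n$ is obtained from $P_n$ by changing the signs of $\alpha$, $\beta$ and $\gamma$.
\end{proposition}

For the measure we assume, as in \cite{TZ}, that $\alpha\in S$. Put
\begin{equation}\label{W}
W_s=\frac{\pi i}{\omega_1}\,\frac{e^{\lambda_s\alpha}}{1-\rho_s}\ne0 .
\end{equation}
Formula \eqref{key} with $n=0$ and $u=\alpha+kw$ says that
\begin{equation}\label{momW}
c_k=\sum_{s\in\ZZ}W_sz_s^k,\qquad k\in\ZZ.
\end{equation}
Thus $\LL$ is summation over the points $z_s=z_0e^{\pi isw/\omega_1}$ with the absolutely summable weights $W_s$. Since $w/\omega_1$ is irrational, these points are distinct and dense on the circle $|z|=|z_0|$. Relation \eqref{biorth} becomes the second half of the theorem.

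\begin{proposition}\label{P3}
Let $\alpha\in S$, and let $\beta+n\alpha\notin\Lambda$ for all $n\ge0$. Then
\[
\sum_{s\in\ZZ}W_s\,P_n(z_s)\,Q_m(1/z_s)=h_n\delta_{nm},\qquad n,m\ge0,
\]
with $z_s$, $W_s$, $h_n$ given by \eqref{lambda}, \eqref{W}, \eqref{hn}. The points $z_s$ are dense on the circle with centre $0$ and radius $\bigl|e^{w(\gamma+\beta\eta_1/\omega_1)}\bigr|$. This is the unit circle exactly when $\gamma\omega_1+\beta\eta_1\in i\mathbb R$.
\end{proposition}

\noindent\textbf{Remark.}
The periodic case of \cite{TZ} is $\gamma\omega_1+\beta\eta_1=\pi iM/N$ with coprime integers $M$, $N$. Write $\alpha=-\alpha_0-2\nu\omega_3$ with $\alpha_0$ real and $0<\nu<1$, and let $q=e^{\pi i\omega_3/\omega_1}$. Then
\[
z_s=\exp\frac{\pi iw(M+Ns)}{N\omega_1},\qquad
W_s=\frac{\pi i}{\omega_1}\,e^{\lambda_0\alpha}\,
\frac{e^{-\pi i\alpha_0s/\omega_1}\,q^{-2\nu s}}{1-e^{-\pi i\beta/\omega_1}\,q^{-2s}}.
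\]
These are the point and the weight with index $M+Ns$ in \cite{TZ}, when the constant $\kappa$ there is given the value $e^{\gamma\alpha}/\sigma(\beta)$ required by \eqref{mom}. The other weights in \cite{TZ} are zero. Because the exponents $\lambda_s$ absorb $\gamma$, we need no sum over roots of unity in this case and no rescaling in the nonperiodic case.

\section{Recurrence coefficients and the $QD$-algorithm}

The remaining formulas follow from the standard Christoffel and Geronimus relations \cite{Zh98}, whose proof we include. A tilde will denote the shift $\alpha\to\alpha+w$, so that $\tilde c_k=c_{k+1}$ and $\tilde\LL\{f(z)\}=\LL\{zf(z)\}$. Assume that the family is regular, that is, $\Delta_n\tilde\Delta_n\ne0$ for all $n$. Then $h_n\ne0$ and $B_n\ne0$, by Proposition~\ref{P2}, \eqref{hn} and \eqref{Bn}.

Put $d_n=-B_{n+1}/B_n$. Then $(P_{n+1}+d_nP_n)/z$ is a monic polynomial of degree $n$. It satisfies \eqref{orth} for $\tilde\LL$ with the constant $d_nh_n$. So it equals $\tilde P_n$, and $d_n=\tilde h_n/h_n$. Next, for $n\ge1$ the polynomial $\tilde P_n-P_n$ has degree less than $n$, and
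\[
\LL\{(\tilde P_n-P_n)z^{-j}\}=\tilde\LL\{\tilde P_nz^{-j-1}\}=\tilde h_n\delta_{j,n-1},\qquad 0\le j<n.
\]
Since $\Delta_n\ne0$, it equals $b_nP_{n-1}$ with $b_n=\tilde h_n/h_{n-1}$. Setting $b_0=0$, we get
\begin{equation}\label{rec}
P_{n+1}(z)+d_nP_n(z)=z\tilde P_n(z)=z\bigl(P_n(z)+b_nP_{n-1}(z)\bigr).
\end{equation}

Suppose that the shifted family is regular too. For $n\ge1$, both $b_n\tilde d_n$ and $d_{n-1}\tilde b_n$ equal $\tilde{\tilde h}_n/h_{n-1}$. Let $r_n=p_{n,n-1}$ and $r_0=0$. The coefficients of $z^n$ in \eqref{rec} give $r_{n+1}+d_n=\tilde r_n=r_n+b_n$. Hence $\tilde b_n-\tilde d_n=\tilde r_{n+1}-\tilde r_n=b_{n+1}-d_n$. Inserting \eqref{hn} in the quotients for $d_n$ and $b_n$, we obtain

\begin{proposition}\label{P4}
In the regular case the polynomials \eqref{E32} satisfy the recurrence \eqref{rec} with
\begin{align*}
d_n&=e^{\gamma w}\,\frac{[\ha-n]\,[\hb+(n+1)(\ha+1)]\,[\hb+n\ha]}
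{[\ha+n+1]\,[\hb+n(\ha+1)]\,[\hb+(n+1)\ha]},\\
b_n&=-e^{\gamma w}\,\frac{[n]^2\,[\hb+(n+1)(\ha+1)]\,[\hb+(n-1)\ha]}
{[\ha+n]\,[\ha+n+1]\,[\hb+n(\ha+1)]\,[\hb+n\ha]}.
\end{align*}
If the shifted family is also regular, these coefficients satisfy the equations of the two-point $QD$-algorithm,
\[
b_n\tilde d_n=d_{n-1}\tilde b_n\quad(n\ge1),\qquad
\tilde b_n-\tilde d_n=b_{n+1}-d_n\quad(n\ge0).
\]
\end{proposition}

\section{Positive weights and Szeg\H{o} polynomials}

Let $\alpha\in S$, and let the lattice be rectangular, so that $q=e^{\pi i\omega_3/\omega_1}\in(0,1)$. We argue as in \cite[Section~9]{TZ}. Up to a factor independent of $s$, the weight \eqref{W} is
\[
\frac{X^s}{1-Yq^{-2s}},\qquad X=e^{\pi i\alpha/\omega_1},\quad Y=e^{-\pi i\beta/\omega_1}.
\]
This is positive if $X>0$ and $Y<0$. Conversely, suppose that all $W_s$ have the same argument. As $s\to-\infty$ we have $W_{s+1}/W_s\to X\ne0$, so $X>0$. The numbers $1-Yq^{-2s}$ then have a common argument and tend to $1$ as $s\to-\infty$, so they are all positive. Letting $s\to+\infty$ gives $Y<0$. This proves

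\begin{proposition}\label{P5}
The weights $W_s$ are positive up to a common factor if and only if $\re\alpha\in2\omega_1\ZZ$ and $\re\beta\in\omega_1+2\omega_1\ZZ$.
\end{proposition}

If in addition $\gamma\omega_1+\beta\eta_1\in i\mathbb R$, then by \eqref{momW} the numbers $c_k/c_0$ are the moments of a probability measure with infinite support on the unit circle. All $\Delta_n$ are then automatically nonzero, and \eqref{E32} are the Szeg\H{o} polynomials of this measure.

\end{document}
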